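\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title{\bf Tur\'an numbers of flexible and linear hypergraph trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
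\maketitle

\begin{abstract}
A \emph{cross-cut} of an $r$-graph $\cH$ is a vertex set meeting every edge exactly once, and $\sigma=\sigma(\cH)$ is the least size of a cross-cut. F\"uredi and Jiang proved that $\ex(n,\cH)=(\sigma-1)\binom n{r-1}+O(n^{r-1-\beta})$, with $\beta=1/((r-2)(\sigma+1)+1)$, whenever $\cH$ lies in an $r$-tree in which every edge has two vertices of degree one. We reduce the error term to the best possible $O(n^{r-2})$, both here and in the stability theorem. We also prove the sharper formula for large classes of trees whose edges need not have any vertex of degree one. These include all linear $r$-trees for $r\ge3$ and all $(a,b)$-blowups of trees with $a,b\ge2$. Our results on blowups prove the conjecture of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete on $(a,b)$-paths.
\end{abstract}

\section{Introduction, reducible and irreducible hypertrees}

Throughout, $r\ge3$ is fixed and an \emph{$r$-graph} is a family of $r$-element sets. The Tur\'an number $\ex(n,\cH)$ is the maximum of $|\cF|$ over all $\cH$-free families $\cF\subseteq\binom{[n]}r$. An \emph{$r$-tree} is an $r$-graph with an edge ordering $E_1,\dots,E_m$ in which each $E_i$, $i>1$, meets the union of its predecessors inside a single predecessor $E_{\alpha(i)}$. It need not be connected. An $r$-graph is \emph{$k$-reducible} if every edge has $k$ vertices of degree one.

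Two constructions compete in the Tur\'an problem for $r$-trees. One comes from designs and underlies Kalai's conjecture on tight trees. That conjecture is now a theorem, with a proof found by GPT-6 Astra and presented by Mubayi and Verstra\"ete~\cite{MV-Kalai}. It gives $\ex(n,\cH)\le\frac{v-r}r\binom n{r-1}$ for every $r$-tree on $v$ vertices. The other, due to Frankl and F\"uredi~\cite{FF}, gives a lower bound asymptotic to $(\sigma-1)\binom n{r-1}$, where $\sigma$ is the cross-cut number. The two bounds agree only when $v=r\sigma$. Deciding when the second one is correct is a central problem of the area; see the survey~\cite{MV-survey}.

The cross-cut bound is asymptotically correct for expansions of graph forests. This was shown by F\"uredi~\cite{F-trees} for $r\ge4$ and by Kostochka, Mubayi and Verstra\"ete~\cite{KMV} for $r=3$. Our starting point is the following much more general result.

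\begin{theorem}[\textbf{F\"uredi and Jiang}~\cite{FJ}]\label{FJ}
Let $r\ge4$, let $\cH$ be embeddable in a $2$-reducible $r$-tree, and put $\sigma=\sigma(\cH)$ and $\beta=1/((r-2)(\sigma+1)+1)$. Then
\[
\ex(n,\cH)=(\sigma-1)\binom n{r-1}+O(n^{r-1-\beta}).
\]
\end{theorem}

They obtained the error term $O(n^{r-2})$ when $\cH$ is itself a tree, has a critical edge, or has $\sigma=1$. Later work gave exact results for certain expansions of graph trees~\cite{HW,LSY} and treated expansions of large uniformity~\cite{KLLM}.

Less is known when some edges have no vertex of degree one. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} found the asymptotic for $(a,b)$-blowups of trees when $a>b$ and the $b$-sets form the smaller class. They conjectured that the cross-cut bound is correct for all $(a,b)$-paths with at least three edges. F\"uredi and Kostochka~\cite{FK} treated blowups of trees of diameter four, including the path with four edges. To our knowledge, longer even paths with $a\le b$ have remained open, and so have linear trees in general.

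We improve Theorem~\ref{FJ} in both precision and scope. The error term becomes $O(n^{r-2})$ for the whole class, and $2$-reducibility is replaced by a weaker condition, which we call flexibility. The same method then handles all linear trees and all $(a,b)$-paths, many of which are not flexible. The statements are in Section~\ref{s:main}.

\section{Definitions and Notation}\label{s:def}

A hypergraph is identified with its edge set, and $V(\cH)$ is the union of its edges. We write $D+x$ for $D\cup\{x\}$ and $D-x$ for $D\setminus\{x\}$. The edges of $\cH$ containing $w$ form the subgraph $\cH_w$. A \emph{cross-cut} of $\cH$ is a set $S\subseteq V(\cH)$ with $|S\cap E|=1$ for all $E\in\cH$, and $\sigma(\cH)$ is the least size of one. Implied constants depend only on the forbidden $r$-graph.

The \emph{$p$-shadow} $\partial_p\cF$ consists of the $p$-sets contained in edges of $\cF$. A \emph{neighbor} of an $(r-1)$-set $D$ is a vertex $x$ with $D+x\in\cF$, and the \emph{degree} of $D$ is the number of its neighbors. Let $\cD_k(\cF)$ be the family of $(r-1)$-sets of degree at least $k$.

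The \emph{density} of $\cG\subseteq\binom{[n]}p$ is $|\cG|/\binom np$. By Lov\'asz' form of the Kruskal--Katona theorem~\cite{L}, if $|\cG|=\binom xp$ with $x\ge p$ real, then $|\partial_{p-1}\cG|\ge\binom x{p-1}$. The last factor of $\prod_{i=0}^{p-1}\frac{x-i}{n-i}$ is the smallest, so
\begin{equation}\label{KK}
\text{if $\cG$ has density $\alpha$, then $\partial_{p-1}\cG$ has density at least $\alpha^{1-1/p}$.}
\end{equation}

A \emph{tree decomposition} of $\cH$ is a graph tree whose nodes $i$ carry \emph{bags} $B_i\subseteq V(\cH)$, such that every edge of $\cH$ lies in a bag and the nodes whose bags contain a given vertex form a subtree. For adjacent nodes $i,j$ the set $B_i\cap B_j$ is a \emph{separator}. The edges of an $r$-tree are the bags of a tree decomposition, with $i$ adjacent to $\alpha(i)$. Greedy coloring along the tree shows that, for any vertex set $X$,
\begin{equation}\label{greedy}
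\text{if $|B_i\cap X|\le p$ for all $i$, then $X$ has a $p$-coloring that is injective on every $B_i\cap X$.}
\end{equation}

An $r$-graph is \emph{linear} if any two edges share at most one vertex. The linear $r$-trees are the $r$-graphs whose vertex--edge incidence graph is a forest.

Let $G$ be a graph tree with classes $U$ and $W$, and let $a+b=r$. The \emph{$(a,b)$-blowup} $G(a,b)$ is obtained by replacing the vertices of $U$ by $a$-sets and those of $W$ by $b$-sets. These sets are pairwise disjoint and are called \emph{blocks}. The blowup is an $r$-tree with $\sigma=\min\{|U|,|W|\}$.

\section{Lower bounds, $\sigma$-tight families, and flexible trees}\label{s:lower}

For $A\subseteq[n]$ let $\cC_A=\{F\in\binom{[n]}r:|F\cap A|=1\}$. If $|A|=\sigma(\cH)-1$, then $\cC_A$ is $\cH$-free. Hence
\begin{equation}\label{lower}
\ex(n,\cH)\ge(\sigma-1)\binom{n-\sigma+1}{r-1}=(\sigma-1)\binom n{r-1}-\big((\sigma-1)^2+o(1)\big)\binom n{r-2}.
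\end{equation}
As in~\cite{FJ}, $\cH$ is \emph{$\sigma$-tight} if $\ex(n,\cH)=(\sigma-1)\binom n{r-1}+o(n^{r-1})$. We call $\cH$ \emph{strongly $\sigma$-tight} if there is a constant $C$ such that every $\cH$-free $r$-graph $\cF$ satisfies
\begin{equation}\label{strong}
|\cF|\le(\sigma-1)|\partial_{r-1}\cF|+C|\partial_{r-2}\cF|.
\end{equation}
By~\eqref{lower}, this implies $\ex(n,\cH)=(\sigma-1)\binom n{r-1}+O(n^{r-2})$.

\begin{example}[The error term $n^{r-2}$ is needed]\label{error}
Let $\cH$ consist of $\sigma$ disjoint linear stars with $2\sigma+1$ edges each. Take disjoint sets $A,B\subseteq[n]$ with $|A|=\sigma-1$ and $|B|=2\sigma$. Add to $\cC_A$ all $r$-sets that miss $A$ and have at least two vertices in $B$. A linear star among the added sets has at most $|B|$ edges, so the family is $\cH$-free. Since $\binom{2\sigma}2>(\sigma-1)^2$, it has $(\sigma-1)\binom n{r-1}+\Omega(n^{r-2})$ edges.
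\end{example}

\begin{definition}
A \emph{loose $t$-cut} of an $r$-graph is a vertex set $Y$ such that $|E\cap Y|=t$ for every edge $E$, and $|E\cap E'\cap Y|\ne t-1$ for all edges $E,E'$. An $r$-tree is \emph{flexible} if it has a loose $t$-cut for every $t=2,\dots,r$.
\end{definition}

\begin{proposition}[\textbf{Examples of flexible trees}]\label{examples}
Every $2$-reducible $r$-tree is flexible. A blowup $G(a,b)$ has a loose $t$-cut whenever $2\le t=i+j$ with $0\le i\le a$, $0\le j\le b$ and $i,j\ne1$. In particular, it is flexible if $a,b\ge2$ and $r\ge5$.
\end{proposition}

\begin{proof}
In a $2$-reducible tree, set aside two vertices of degree one from each edge, and color the other vertices with $r-2$ colors by~\eqref{greedy}. The vertices set aside, together with $t-2$ color classes, form a loose $t$-cut.

In a blowup, take $i$ vertices from each $a$-block and $j$ from each $b$-block. Two distinct edges share $0$, $i$ or $j$ of them, and none of these numbers is $t-1$. If $2\le a\le b$ and $b\ge3$, use $(i,j)=(0,t)$ for $t\le b$, $(2,b-1)$ for $t=b+1$, and $(t-b,b)$ for $t\ge b+2$.
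\end{proof}

\begin{proposition}[\textbf{The obstruction}]\label{obstruction}
Let $\cH$ consist of $k\ge1$ disjoint copies of an $r$-tree $\cH_0$ with $\sigma(\cH_0)=1$. If $\cH$ is not flexible, then it is not $\sigma$-tight.
\end{proposition}

\begin{proof}
Here $\sigma(\cH)=k$, and $\cH_0$ has no loose $t$-cut for some $2\le t\le r$. Take a $(k-1)$-set $A$ and disjoint copies $X_1,\dots,X_r$ of $\mathbb Z_h$ in $[n]\setminus A$, where $h=\lfloor(n-k+1)/r\rfloor$. Let $\cZ$ consist of the $h^{r-1}$ transversals $\{x_1,\dots,x_r\}$ with $x_1+\dots+x_t=0$. Then $X_1\cup\dots\cup X_t$ is a loose $t$-cut of $\cZ$. So $\cZ$ is $\cH_0$-free, and $\cC_A\cup\cZ$ is $\cH$-free.
\end{proof}

\section{Main results: asymptotic and stability}\label{s:main}

\begin{theorem}[\textbf{Asymptotic}]\label{main}
Let $r\ge3$. Suppose that $\cH$ is a flexible $r$-tree, or is embeddable in a flexible $1$-reducible $r$-tree. Then $\cH$ is strongly $\sigma$-tight, and so
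\[
\ex(n,\cH)=(\sigma(\cH)-1)\binom n{r-1}+O(n^{r-2}).
\]
In particular, this holds for every $\cH$ embeddable in a $2$-reducible $r$-tree.
\end{theorem}

By Example~\ref{error}, the error term is best possible for every $r$ and $\sigma$. Among the trees of Proposition~\ref{obstruction}, flexibility is necessary as well as sufficient for $\sigma$-tightness. For instance, an $r$-tree with $\sigma=1$ has Tur\'an number $O(n^{r-2})$ if it is flexible and $\Theta(n^{r-1})$ otherwise.

\begin{theorem}[\textbf{Structural stability}]\label{stability}
Let $r\ge3$. Suppose that $\cH$ is a flexible $r$-tree, or is embeddable in a $2$-reducible $r$-tree, and that $n\ge\sigma=\sigma(\cH)\ge2$. If $\cF\subseteq\binom{[n]}r$ is $\cH$-free and
\[
|\cF|\ge(\sigma-1)\binom n{r-1}-M
\]
with $M\ge0$, then $|\cF\mathbin\triangle\cC_A|=O(M+n^{r-2})$ for some set $A$ of $\sigma-1$ vertices.
\end{theorem}

The corresponding bound in~\cite[Theorem 4.2]{FJ} is $O(M+n^{r-1-\beta})$.

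A linear tree is flexible only if it is $2$-reducible. Nevertheless, for linear trees no hypothesis is needed.

\begin{theorem}[\textbf{Linear trees}]\label{linear}
For $r\ge3$, every linear $r$-tree is strongly $\sigma$-tight.
\end{theorem}

The theorems of~\cite{F-trees,KMV} give $\sigma$-tightness when every edge has at most two vertices of degree greater than one. Theorem~\ref{linear} fails if edges may share two vertices. Indeed, take an edge $\{w,u_1,\dots,u_{r-1}\}$ and, for each $i$, an edge consisting of $w$, $u_i$ and new vertices. This $r$-tree has $\sigma=1$ and no loose $2$-cut, so Proposition~\ref{obstruction} applies.

\begin{theorem}[\textbf{Blowups of trees}]\label{blowup}
Let $G$ be a tree with classes $U,W$, and let $a+b=r\ge3$. Then $G(a,b)$ is strongly $\sigma$-tight if
\begin{enumerate}
\item[\rm(a)] $a,b\ge2$, or
\item[\rm(b)] $a=1$, $|W|\ge2$ and $|U|\le|W|+1$.
\end{enumerate}
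\end{theorem}

Some restriction on $|U|$ is needed in (b), as an example in~\cite{FK} shows. The two classes of a path differ in size by at most one. So we obtain the conjecture of~\cite{FJKMV}, with a sharper error term.

\begin{corollary}[\textbf{$(a,b)$-paths}]
Let $P_\ell$ be the path with $\ell\ge3$ edges. For all positive $a,b$ with $a+b=r\ge3$,
\[
\ex(n,P_\ell(a,b))=\Big\lfloor\frac{\ell-1}2\Big\rfloor\binom n{r-1}+O(n^{r-2}).
\]
\end{corollary}

The proofs use the delta-system method. In~\cite{FF,FJ,FK} it is applied to the edges of $\cF$. We apply it to larger configurations, each consisting of an $(r-1)$-set and several of its neighbors, so that all these neighbors are controlled at once. The idea of working with lists of neighbors comes from~\cite{KMV}, where it is combined with canonical Ramsey theory.

\section{Lemmas on $r$-trees and cross-cuts}\label{s:lemmas}

We quote two results of F\"uredi and Jiang.

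\begin{lemma}[{\cite[Proposition 5.4]{FJ}}]\label{treebound}
If $\cT$ is an $r$-tree on $s$ vertices and $\cF$ is $\cT$-free, then $|\cF|\le(s-r)|\partial_{r-1}\cF|$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5.13]{FJ}}]\label{limb}
If $S$ is a cross-cut of an $r$-tree $\cH$ and $|S|\ge2$, then there are $w\in S$, $E\in\cH_w$ and $E'\in\cH\setminus\cH_w$ with $V(\cH_w)\cap V(\cH\setminus\cH_w)=E\cap E'$.
\end{lemma}

Let $\cF$ be as in Lemma~\ref{treebound}, and let $\cX$ be any family of $(r-1)$-sets. Then
\begin{equation}\label{inside}
\text{at most $s|\cX|$ edges of $\cF$ have all their $(r-1)$-subsets in $\cX$.}
\end{equation}
Taking $\cX=\cD_k(\cF)$ gives
\begin{equation}\label{count}
|\cF|\le(k-1)|\partial_{r-1}\cF|+s|\cD_k(\cF)|.
\end{equation}

The next lemma is a form of~\cite[Proposition 5.10]{FJ}.

\begin{lemma}[\textbf{Decomposing along a cross-cut}]\label{narrow}
Suppose that $\cH$ is an $r$-tree or is embeddable in a $1$-reducible $r$-tree, and let $S$ be a cross-cut of $\cH$. Then $\cH$ has a tree decomposition in which each bag consists of $S$ and at most $r-1$ other vertices.
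\end{lemma}

\begin{proof}
Let $\cT\supseteq\cH$ be the tree in question, and use the bags $(E\cap V(\cH))\cup S$ for $E\in\cT$. If $E\in\cH$, then $E$ has a vertex in $S$. Otherwise $E$ has a vertex of degree one in $\cT$, and this vertex is not in $V(\cH)$.
\end{proof}

\section{Reduction to templates}\label{s:templates}

Let $\Phi$ be a nonempty family of injections from a finite set $V$ to $[n]$. The \emph{closure} $\cl(I)$ of $I\subseteq V$ is the set of all $v\in V$ such that any two members of $\Phi$ that agree on $I$ also agree on $v$. Clearly $I\subseteq\cl(I)$, and $I\subseteq\cl(J)$ implies $\cl(I)\subseteq\cl(J)$. Passing to a subfamily can only enlarge closures. We call $\Phi$ \emph{$q$-homogeneous} if the following hold.
\begin{enumerate}
\item[(H1)] $\phi(u)\ne\phi'(v)$ for all $\phi,\phi'\in\Phi$ and all distinct $u,v\in V$.
\item[(H2)] For all $\phi\in\Phi$, $I\subseteq V$ and $Z\subseteq[n]$ with $|Z|\le q$, some $\phi'\in\Phi$ agrees with $\phi$ on $\cl(I)$ and maps $V\setminus\cl(I)$ outside $Z$.
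\end{enumerate}
The following is F\"uredi's intersection semilattice lemma~\cite{F83}, stated for maps. We include a proof of this form.

\begin{lemma}[\textbf{Homogeneous subfamilies}]\label{homogeneous}
For all $N,q\ge1$ there is $c(N,q)>0$ such that every nonempty family $\Psi$ of injections from an $N$-set $V$ to $[n]$ has a $q$-homogeneous subfamily of size at least $c(N,q)|\Psi|$.
\end{lemma}

\begin{proof}
Take a random map $g:[n]\to V$ and keep those $\phi$ for which $g\circ\phi$ is the identity. For some $g$ this leaves a family $\Phi$ with $|\Phi|\ge N^{-N}|\Psi|$, and all its subfamilies satisfy (H1).

Let $\cl$ be the closure of $\Phi$, and keep it fixed during the following process. For $J=\cl(J)$, a \emph{$J$-class} is a nonempty set consisting of all remaining maps with a given restriction to $J$. It is \emph{blocked} if some set of at most $q$ vertices meets $\phi(V\setminus J)$ for every $\phi$ in the class. Delete blocked classes one at a time for as long as possible.

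Suppose that at least half of $\Phi$ remains. The remainder satisfies (H2) with respect to $\cl$. Taking $Z=\{\phi(v)\}$ in (H2) shows that its own closure is still $\cl$, so we are done.

Otherwise, for some $J$ the deleted $J$-classes contain at least $2^{-N-1}|\Phi|$ maps. Different deleted $J$-classes have different restrictions to $J$. In each of them, at least a $1/(Nq)$ fraction of the maps agree on some $v\notin J$. Choosing the most popular $v$, we get a subfamily of size at least $|\Phi|/(2^{N+1}N^2q)$ in which $v$ lies in the closure of $J$. Start again with this subfamily. The number of pairs $(I,v)$ with $v\in\cl(I)$ has increased, so we restart at most $N2^N$ times.
\end{proof}

From now on $\cH$ is the forbidden $r$-graph and $\cT\supseteq\cH$ is the $r$-tree in the hypothesis of the theorem being proved, possibly $\cH$ itself. Put $m=(r+1)|\cT|$. All tree decompositions used below have at most $m$ nodes.

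\begin{definition}
Let $\cK$ be an $r$-graph on $N$ vertices, and let $\Phi$ be an $mN$-homogeneous family of embeddings of $\cK$ in $\cF$. A set $I\subseteq V(\cK)$ is \emph{spanning} if $\cl(I)=V(\cK)$. We call $(\cK,\Phi)$ a \emph{template} in $\cF$ if no member of $\partial_{r-2}\cK$ is spanning. A \emph{basis} is a spanning member of $\partial_{r-1}\cK$. Neighbors of a basis are always taken in $\cK$.
\end{definition}

By (H1), if $I$ is spanning then the sets $\phi(I)$, $\phi\in\Phi$, are distinct. So $(\cK,\Phi)$ is a template as soon as $|\Phi|>|\partial_{r-2}\cF|$.

\begin{lemma}[\textbf{The reduction lemma}]\label{reduction}
In each statement below, $C$ is sufficiently large and $c>0$ is sufficiently small in terms of $\cT$ and of $\cK$, $k$, $L$.
\begin{enumerate}
\item[\rm(a)] Let $\Psi$ be a family of more than $C|\partial_{r-2}\cF|$ embeddings of $\cK$ in $\cF$. Then there is a template $(\cK,\Phi)$ with $\Phi\subseteq\Psi$ and $|\Phi|\ge c|\Psi|$.
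\item[\rm(b)] Let $\cD\subseteq\cD_k(\cF)$ with $|\cD|>C|\partial_{r-2}\cF|$. Then there is a template with edges $D+x_1,\dots,D+x_k$ such that $D$ is a basis, $|\Phi|\ge c|\cD|$, and $\phi(D)\in\cD$ for all $\phi\in\Phi$.
\item[\rm(c)] Let $L\ge1$, and let $\cF$ be $\cT$-free with $|\cF|>(k-1)|\partial_{r-1}\cF|+C|\partial_{r-2}\cF|$. Then there is a template with sets $V_0\subseteq\dots\subseteq V_L=V(\cK)$ such that $V_0$ is a basis and, for $j<L$, every basis inside $V_j$ has at least $k$ neighbors in $V_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{homogeneous} and the preceding remark. For (b), choose for each member of $\cD$ one embedding taking $D$ onto it, and apply (a).

For (c), repeatedly delete all edges through an $(r-1)$-set whose current degree is positive and less than $k$. At most $(k-1)|\partial_{r-1}\cF|$ edges are lost. In the remaining family $\cF'$, every member of $\partial_{r-1}\cF'$ has degree at least $k$. By Lemma~\ref{treebound}, $|\partial_{r-1}\cF'|>C|\partial_{r-2}\cF|/|V(\cT)|$.

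For $D\in\partial_{r-1}\cF'$ put $V_0(D)=D$. Obtain $V_{j+1}(D)$ from $V_j(D)$ by adding $k$ neighbors in $\cF'$ of each member of $\partial_{r-1}\cF'$ inside $V_j(D)$. The size of $V_L(D)$ is bounded in terms of $r,k,L$. So the subgraphs of $\cF'$ induced on the sets $V_L(D)$, with the sets $V_j(D)$ marked, fall into boundedly many isomorphism types. Let $\cK$ be the most frequent type, choose one embedding for each $D$ of this type, and apply (a).
\end{proof}

For the rest of this section fix a template $(\cK,\Phi)$ in $\cF$. A \emph{$\cK$-coloring} of an $r$-graph $\cG$ is a map $\psi:V(\cG)\to V(\cK)$ taking every edge onto an edge. We call $\psi(u)$ the \emph{color} of $u$.

\begin{lemma}[\textbf{Lifting}]\label{lifting}
Let $\cG$ have a $\cK$-coloring $\psi$ and a tree decomposition with at most $m$ nodes. Either of the following conditions implies that $\cF$ contains $\cG$.
\begin{enumerate}
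\item[\rm(L1)] For any two distinct vertices $u,u'$ of the same color $z$, some path from a bag containing $u$ to a bag containing $u'$ has a separator $I$ with $z\notin\cl(\psi(I))$.
\item[\rm(L2)] The map $\psi$ is injective on each bag. Moreover, if $i,j$ are adjacent nodes and $u\in B_i\setminus B_j$ shares its color with another vertex, then $\psi(u)\notin\cl(\psi(B_i\cap B_j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (L2) implies (L1): use the separator at which the path leaves the bags containing $u$. So assume (L1).

Number the nodes so that each $i>1$ is adjacent to exactly one earlier node $\alpha(i)$, and put $J_i=\cl(\psi(B_i\cap B_{\alpha(i)}))$. Take any $\phi_1\in\Phi$. By (H2) we can choose $\phi_2,\phi_3,\dots$ in turn so that $\phi_i$ agrees with $\phi_{\alpha(i)}$ on $J_i$ and maps $V(\cK)\setminus J_i$ outside the images of $\phi_1,\dots,\phi_{i-1}$. Put $f(u)=\phi_i(\psi(u))$ for $u\in B_i$. This is well defined, since the bags containing $u$ form a subtree, and $f$ maps edges to edges.

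Suppose that $f(u)=f(u')$ with $u\ne u'$. By (H1), $u$ and $u'$ have the same color $z$. Delete from the decomposition tree each edge $i\alpha(i)$ with $z\notin J_i$. The value $\phi_i(z)$ is constant on each component. It is new at the first node of each component, so different components give different values. By (L1), the bags containing $u$ and those containing $u'$ lie in different components, a contradiction.
\end{proof}

Since no member of $\partial_{r-2}\cK$ is spanning,
\begin{equation}\label{independent}
z\notin\cl(D-z)\quad\text{for every basis $D$ and every $z\in D$.}
\end{equation}
For a spanning edge $E$, let $R(E)=\{z\in E: E-z\text{ is a basis}\}$. A set $I\subseteq E$ is \emph{closed in $E$} if $\cl(I)\cap E=I$. Here and below we identify a vertex with its singleton. The next two lemmas adapt the classification of intersection patterns by Frankl and F\"uredi~\cite{FF}; see also~\cite[Lemma 6.2]{FJ}.

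\begin{lemma}[\textbf{Closure inside an edge}]\label{edge}
Let $E$ be a spanning edge and $I\subseteq E$. If $z\in E\setminus I$ lies in $\cl(I)$, then $R(E)\setminus I=\{z\}$. In particular, $\cl(I)$ contains at most one vertex of $E\setminus I$, and $I$ is closed in $E$ whenever $|R(E)\setminus I|\ne1$.
\end{lemma}

\begin{proof}
We have $z\in\cl(E-z)$, so $z\in R(E)$. If $y\ne z$ were another vertex of $R(E)\setminus I$, then $\cl(E-y-z)$ would contain the basis $E-y$. The $(r-2)$-set $E-y-z$ would then be spanning.
\end{proof}

A neighbor $x$ of a basis $D$ is \emph{central} for $D$ if $x\in\cl(D-y)$ for every $y\in D$. In this case $R(D+x)=\{x\}$.

\begin{lemma}[\textbf{A non-central neighbor}]\label{noncentral}
Let $x$ be a non-central neighbor of a basis $D$, and let $t=\max\{2,|R(D+x)|\}$. If $\cT$ has a loose $t$-cut, then $\cF$ contains $\cT$.
\end{lemma}

\begin{proof}
Put $E=D+x$. We first find a $t$-set $Q\subseteq E$ such that every $I\subseteq E$ with $|Q\setminus I|\ne1$ is closed in $E$. If $|R(E)|\ge2$, take $Q=R(E)$. Otherwise $R(E)=\{x\}$. Choose $y\in D$ with $x\notin\cl(D-y)$, and take $Q=\{x,y\}$. By Lemma~\ref{edge}, a set $I$ that is not closed in $E$ has $x\in\cl(I)\setminus I$. This forces $y\in I$, so $|Q\setminus I|=1$.

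Let $Y$ be a loose $t$-cut of $\cT$. By~\eqref{greedy}, there is a map $\psi$ taking $Y$ to $Q$ and $V(\cT)\setminus Y$ to $E\setminus Q$ that takes every edge onto $E$. Use the edges of $\cT$ as bags. Every separator $I$ has $|Q\setminus\psi(I)|=t-|I\cap Y|\ne1$. Hence $\psi(I)$ is closed in $E$, and (L2) holds.
\end{proof}

\begin{lemma}[\textbf{Many central neighbors}]\label{central}
Suppose that $\cH$ is an $r$-tree or that $\cT$ is $1$-reducible. If a basis $D$ has $\sigma(\cH)$ central neighbors, then $\cF$ contains $\cH$.
\end{lemma}

\begin{proof}
Take a minimum cross-cut $S$ and the decomposition of Lemma~\ref{narrow}. Map $S$ bijectively onto a set $X$ of central neighbors. By~\eqref{greedy}, map $V(\cH)\setminus S$ to $D$, injectively on each bag. This is a $\cK$-coloring, and only colors in $D$ are repeated. If a vertex of a bag has color $z\in D$, the other colors in that bag lie in $(D-z)\cup X\subseteq\cl(D-z)$. So (L2) holds by~\eqref{independent}.
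\end{proof}

\section{Proof of the asymptotic in Theorem~\ref{main}}\label{s:asymptotic}

Let $\cF$ be $\cH$-free and $\sigma=\sigma(\cH)$. Since $\cT$ is flexible, Lemma~\ref{noncentral} shows that
\begin{equation}\label{allcentral}
\text{in every template in $\cF$, every neighbor of a basis is central for it.}
\end{equation}
By Lemma~\ref{central}, no basis of a template has $\sigma$ neighbors. Lemma~\ref{reduction}(b) now gives
\begin{equation}\label{fewheavy}
|\cD_\sigma(\cF)|=O(|\partial_{r-2}\cF|).
\end{equation}
Together with~\eqref{count}, this proves~\eqref{strong}. The last assertion of the theorem follows from Proposition~\ref{examples}. \qed

\section{Proof of the stability in Theorem~\ref{stability}}\label{s:stability}

As in~\cite{FJ}, we apply the Kruskal--Katona theorem to families with disjoint shadows. Statements~\eqref{allcentral} and~\eqref{fewheavy} remain available. Put $p=r-1$ and $\delta=(M+n^{r-2})/n^{r-1}$. Since $|\cF|=O(n^{r-1})$, we may assume that $\delta$ is smaller than a suitable constant. Then $n\ge1/\delta$ is large.

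Let $\cL$ be the family of $(r-1)$-sets of degree exactly $\sigma-1$. By~\eqref{inside} and~\eqref{fewheavy},
\[
|\cF|\le(\sigma-2)\binom n{r-1}+|\cL|+O(n^{r-2}).
\]
So $\cL$ has density $1-O(\delta)$. For a $(\sigma-1)$-set $A$, let $\cL_A$ consist of the members of $\cL$ whose set of neighbors is $A$.

\medskip\noindent
\textbf{Step 1.} \emph{Some $\cL_A$ has density at least $c_0$, where $c_0>0$ depends only on $\cH$.}

\medskip\noindent
Apply Lemma~\ref{reduction}(b) to $\cL$ with $k=\sigma-1$. The family $\cL^*=\{\phi(D):\phi\in\Phi\}$ has density $\Omega(1)$. If $\phi(D)$ and $\phi'(D)$ share $r-2$ vertices, then by (H1) the maps $\phi,\phi'$ agree on some $D-y$. By~\eqref{allcentral} they then agree on every $x_i$. Hence the families $\cL^*\cap\cL_A$ have pairwise disjoint $(r-2)$-shadows. By~\eqref{KK}, their densities $\alpha_A$ satisfy $\sum_A\alpha_A^{1-1/p}\le1$. Therefore $\max_A\alpha_A^{1/p}\ge\sum_A\alpha_A=\Omega(1)$, which completes Step 1.

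\medskip
Fix such an $A$. A \emph{conflict} is a pair $D\in\cL_A$, $D'\in\cL\setminus\cL_A$ with $|D\cap D'|=r-2$.

\medskip\noindent
\textbf{Step 2.} \emph{All conflicts can be destroyed by deleting $O(n^{r-2})$ members of $\cL$.}

\medskip\noindent
Take a maximal collection of conflicts in which no $(r-1)$-set occurs twice. It suffices to show that it has $O(n^{r-2})$ members, so suppose it has more than $Cn^{r-2}$, with $C$ large. For each conflict in it choose a neighbor $x'\notin A$ of $D'$, and consider the edges $D'+x'$ and $D+a$, $a\in A$. Mark $D$, $D'$, $x'$ and the individual vertices of $A$. Apply Lemma~\ref{reduction}(a) to the most frequent isomorphism type, with one embedding per conflict.

We use the same letters in the resulting template. There $D$ and $D'$ are bases, and $A\subseteq\cl(\emptyset)$. Write $D=K+y$ and $D'=K+y'$. By~\eqref{allcentral}, the vertices of $A$ are central for $D$, and $x'$ is central for $D'$. Thus $A+x'\subseteq\cl(K)$, while $y,y'\notin\cl(K)$. In particular $A+x'$ is disjoint from $D\cup D'$.

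Let $S$ be a minimum cross-cut of $\cH$. We reach a contradiction by finding a $\cK$-coloring of $\cH$ that satisfies (L2). It will map $S$ bijectively onto $A+x'$ and all other vertices into $D\cup D'$.

Suppose first that $\cH$ is a flexible tree. Take $w$ from Lemma~\ref{limb}, and let $I=V(\cH_w)\cap V(\cH\setminus\cH_w)$. Then $I\cap S=\emptyset$, and $|I|\le r-2$ because $\cH$ has a loose $r$-cut. By~\eqref{greedy}, color $V(\cH)\setminus S$ by $D$, injectively on each edge. Permute the colors so that $y$ is not used on $I$, and then change $y$ to $y'$ on $V(\cH_w)$. Map $w$ to $x'$ and $S-w$ onto $A$. Every edge is now mapped onto a basis together with a central neighbor of it, the latter being the color of its vertex in $S$. With the edges as bags, (L2) follows from~\eqref{independent}.

Suppose next that $\cT$ is $2$-reducible. In each $F\in\cH$ choose a vertex $v_F\notin S$ of degree one in $\cT$. Let $X$ consist of the vertices of $\cH$ that are neither in $S$ nor chosen. Every edge of $\cT$ has at most $r-2$ vertices in $X$. So we can color $X$ by $K$, injectively on each such edge. Map $S$ onto $A+x'$. Give $v_F$ the color $y'$ if $F$ has a vertex of color $x'$, and the color $y$ otherwise. Use the bags $(E\cap X)\cup S$ for $E\in\cT$, and for each $F\in\cH$ attach to its node a leaf with bag $F$. Condition (L2) holds for each color $z\in K$, since $(K-z)\cup(A+x')\subseteq\cl(D'-z)$. It holds for $y$ and $y'$, since $K\cup(A+x')\subseteq\cl(K)$. This completes Step 2.

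\medskip\noindent
\textbf{Step 3.} \emph{The family $\cL_A$ has density $1-O(\delta)$.}

\medskip\noindent
Let $\alpha$ and $\gamma$ be the densities of $\cL_A$ and $\cL\setminus\cL_A$ after the deletion in Step 2. Then $\alpha\ge c_0/2$ and $\alpha+\gamma\ge1-O(\delta)$. The two families now have disjoint $(r-2)$-shadows, so $\alpha+\gamma^{1-1/p}\le1$ by~\eqref{KK}. As $\gamma\le1-c_0/2$, we get
\[
\big((1-c_0/2)^{-1/p}-1\big)\gamma\le\gamma^{1-1/p}-\gamma=O(\delta).
\]
Thus $\gamma=O(\delta)$, which completes Step 3.

\medskip
Now $|\cF\cap\cC_A|\ge(\sigma-1)|\cL_A|\ge(\sigma-1)\binom n{r-1}-O(\delta n^{r-1})$. Both $\cF$ and $\cC_A$ have at most $(\sigma-1)\binom n{r-1}+O(n^{r-2})$ edges, and the theorem follows. \qed

\section{Proof of Theorem~\ref{linear} on linear trees}\label{s:linear}

Let $S$ be a minimum cross-cut of $\cH$ and $k=|S|$. Two components can be joined by an edge consisting of a vertex of $S$ from one, a vertex outside $S$ from the other, and $r-2$ new vertices. This keeps $S$ a cross-cut, so we may assume that $\cH=\cT$ is connected.

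Suppose that an $\cH$-free family $\cF$ has more than $(k-1)|\partial_{r-1}\cF|+C|\partial_{r-2}\cF|$ edges, with $C$ large. Take a template from Lemma~\ref{reduction}(c) with $L=2k$. We shall find a $\cK$-coloring of $\cH$ satisfying (L1), which is a contradiction. The decomposition is the incidence tree of $\cH$, whose bags are the edges and the single vertices.

Order $S$ as $w_1,\dots,w_k$ so that each $\cH^j=\cH_{w_1}\cup\dots\cup\cH_{w_j}$ is connected. For $j\ge2$, the star $\cH_{w_j}$ meets $\cH^{j-1}$ in a single vertex $u_j\notin S$. We call the edge through $u_j$ and $w_j$ a \emph{connecting edge}. All other edges of $\cH$ are \emph{outer}. We color the stars in this order, always mapping edges onto spanning edges.

Suppose that $\psi$ is defined on $\cH^j$. A vertex $a\ne u$ is \emph{visible} from $u$ if $\psi(a)\in\cl(\psi(b))$ for every vertex $b$ of $\cH$ on the incidence path from $a$ to $u$, including $u$. Call $\psi$ \emph{valid} if no vertex is visible from a vertex of its own color. A valid coloring of $\cH$ satisfies (L1).

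\begin{claim}\label{extend}
Let $\psi$ be valid on $\cH^j$, and put $w=w_{j+1}$, $u=u_{j+1}$. An extension of $\psi$ to a $\cK$-coloring of $\cH^{j+1}$ is valid provided that
\begin{enumerate}
\item[\rm(i)] $\psi(w)$ is closed in the image of each outer edge of $\cH_w$, and
\item[\rm(ii)] the image of the connecting edge of $\cH_w$ contains no color of a vertex of $\cH^j$ visible from $u$.
\end{enumerate}
For the first star, {\rm(i)} alone suffices.
\end{claim}

\begin{proof}
Suppose that $a$ and $a'$ have the same color and are visible from each other, with $a\notin V(\cH^j)$. They lie in no common edge. If one of them is a vertex other than $w$ of an outer edge of $\cH_w$, then the path between them passes through $w$, contrary to (i). Otherwise $a$ is in the connecting edge and $a'\in V(\cH^j)-u$. Then $a'$ is visible from $u$, contrary to (ii).
\end{proof}

For valid $\psi$, the colors visible from $u$ lie in $\cl(\psi(u))-\psi(u)$. By~\eqref{independent}, they avoid every basis containing $\psi(u)$. Hence:
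\begin{equation}\label{choice}
\parbox{0.85\textwidth}{if fewer than $k$ vertices are visible from $u$, and $\psi(u)$ lies in a basis $D\subseteq V_i$ with $i<L$, then some edge $D+x\subseteq V_{i+1}$ contains no color visible from $u$.}
\end{equation}

To count visible vertices, fix $u\in V(\cH^j)\setminus S$. The \emph{gate} of an edge of $\cH^j$ is its vertex nearest to $u$. Every vertex other than $u$ is a non-gate vertex of exactly one edge. Call an edge \emph{active} if one of its non-gate vertices is visible from $u$. By Lemma~\ref{edge}, an edge has at most one such vertex. So the number of visible vertices equals the number of active edges. An edge is inactive if the color of its gate is closed in its image.

\medskip\noindent
\textbf{Case 1.} \emph{Either $r\ge4$, or no spanning edge inside $V_k$ has two vertices with the same closure.}

\medskip\noindent
Let $E=D+x\subseteq V_k$ be an edge with $D$ a basis, and let $v\in D$. We claim that some $z\in E-v$ is closed in $E$ and has the property that every vertex of $E-z$ lies in a basis inside $E$.

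If $x$ is closed in $E$, take $z=x$. Otherwise $\cl(x)$ contains some $y\in D$, and $R(E)=\{x,y\}$ by Lemma~\ref{edge}. The bases $E-x$ and $E-y$ cover $E$, and every vertex of $E\setminus\{x,y\}$ is closed in $E$. So we are done unless $r=3$ and $E=\{v,x,y\}$. In that event $x\notin\cl(y)$ by the assumption of this case, and $z=y$ works.

We now maintain two properties of $\psi$ on $\cH^j$. First, each $\psi(w_i)$ is closed in the image of every edge through $w_i$. Second, the color of every vertex outside $S$ lies in a basis inside $V_j$. For the first star take $D=V_0$, a neighbor $x\in V_1$ and any $v\in D$. Map all edges of the star onto $D+x$, with $w_1$ going to $z$.

Let $1\le j<k$ and $u=u_{j+1}$. In each star $\cH_{w_i}$, $i\le j$, all edges but one have gate $w_i$. So at most $j$ edges are active. Take a basis $D\subseteq V_j$ containing $v=\psi(u)$, an edge $E=D+x$ from~\eqref{choice}, and a vertex $z\in E-v$ as above. Map all edges of the next star onto $E$, with $w_{j+1}$ going to $z$ and $u$ keeping its color. Both properties persist, and the coloring is valid by Claim~\ref{extend}.

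\medskip\noindent
\textbf{Case 2.} \emph{$r=3$, and some spanning edge $E_0\subseteq V_k$ has two vertices with the same closure.}

\medskip\noindent
Say that $p$ is \emph{isolated} in a spanning edge $\{p,x,y\}$ if $x,y\notin\cl(p)$ and $p\notin\cl(x)\cup\cl(y)$. No single vertex is spanning, so the third vertex $p_0$ of $E_0$ is isolated in $E_0$.

Along with $\psi$, we assign to each $u\in V(\cH^j)\setminus S$ a \emph{pivot} $\pi(u)\in V(\cK)$ such that
\begin{itemize}
\item $\pi(u)$ is isolated in some spanning edge inside $V_{k+j}$;
\item $\pi(u)\notin\cl(\psi(u))$, and some spanning edge inside $V_{k+j}$ contains both $\psi(u)$ and $\pi(u)$.
\end{itemize}
Map the edges of the first star onto $E_0$, with $w_1$ going to $p_0$. Give its other vertices the pivot $p_0$.

Let $1\le j<k$, and let $\{u,w,u'\}$ be the next connecting edge, where $u=u_{j+1}$ and $w=w_{j+1}$. Put $v=\psi(u)$ and $p=\pi(u)$. We show below that at most $j$ vertices are visible from $u$. Granting this, there is a spanning edge $\{v,p,z\}\subseteq V_{k+j+1}$ containing no color visible from $u$. Indeed, the given spanning edge through $v$ and $p$ will do if its third vertex is outside $\cl(v)$. If that vertex is in $\cl(v)$, then $\{v,p\}$ is a basis and~\eqref{choice} applies.

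Put $\psi(w)=p$ and $\psi(u')=z$. Map the outer edges of $\cH_w$ onto a spanning edge inside $V_{k+j}$ in which $p$ is isolated, and give their vertices other than $w$ the pivot $p$. The coloring is valid by Claim~\ref{extend}.

If $p\notin\cl(z)$, put $\pi(u')=p$. If $p\in\cl(z)$, put $\pi(u')=v$ and call the connecting edge a \emph{switch}. This is allowed because $v$ is then isolated in $\{v,p,z\}$. Indeed, $p\notin\cl(v)$ forces $z\notin\cl(v)$, and $v\notin\cl(z)\supseteq\cl(p)$ because $z$ is not spanning.

It remains to bound the number of active edges of $\cH^j$. Consider the path from $w_1$ to $u$, and let $\ell\ge1$ be the number of outer edges on it. An outer edge off this path has its vertex in $S$ as its gate, so it is inactive. Thus only these $\ell$ edges and the $j-1$ connecting edges can be active.

Let $F,F'$ be consecutive outer edges on the path. Between them the path reads
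\[
F,\ a_0,\ F_1,\ a_1,\ \dots,\ a_{h-1},\ F_h,\ w',\ F',
\]
where $h\ge1$, the $F_i$ are connecting edges, $a_i\notin S$ and $w'\in S$. Let $F^*$ be the last switch among $F_1,\dots,F_{h-1}$, or $F^*=F$ if there is none. The pivot assigned at $F^*$ is passed on unchanged to $a_{h-1}$. So $p'=\psi(w')=\pi(a_{h-1})$ is isolated in $\psi(F^*)$, and it is not the color of the gate of $F^*$. The vertex of $F^*$ with color $p'$ is not visible, since its path to $u$ passes through that gate. The other non-gate vertex is not visible, since its path passes through $w'$. Hence $F^*$ is inactive.

The $\ell-1$ consecutive pairs give $\ell-1$ distinct inactive edges. So at most $\ell+(j-1)-(\ell-1)=j$ edges are active, as required. \qed

\section{Proof of Theorem~\ref{blowup} on blowups of trees}\label{s:blowups}

If $a,b\ge2$ and $r\ge5$, apply Proposition~\ref{examples} and Theorem~\ref{main}. The pairs $(2,2)$ and $(1,r-1)$ remain; they are also the exceptional pairs in the analysis of intersection patterns in~\cite{FK}. Let $\cH=\cT=G(a,b)$, and let $\cF$ be $\cH$-free. We use the tree decomposition whose bags are the blocks and the edges, each edge being adjacent to its two blocks. Its separators are the blocks.

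\medskip\noindent
\textbf{The case $(a,b)=(2,2)$.}
Let $k=|W|\le|U|$. Suppose that~\eqref{strong} fails for a large $C$, and take a template from Lemma~\ref{reduction}(c) with $L=|\cH|$. The tree $\cH$ has a loose $2$-cut and a loose $4$-cut. By Lemma~\ref{noncentral}, each neighbor $x$ of a basis $D$ is therefore central or has $|R(D+x)|=3$.

Suppose first that some basis $D=I+y$, with $|I|=2$, has $k$ neighbors $x_1,\dots,x_k$ in $\cl(I)$. By Lemma~\ref{edge}, $R(D+x_i)\setminus I=\{x_i\}$. So $|R(D+x_i)\cap I|$ is $0$ or $2$, and $\{y,x_i\}$ is closed in $D+x_i$. Map every block of $U$ onto $I$, and the $i$th block of $W$ onto $\{y,x_i\}$. The colors $x_i$ are not repeated and $y\notin\cl(I)$. Hence (L2) holds, a contradiction.

So for $j<L$, every pair $I$ in a basis $D\subseteq V_j$ lies in an edge $E=D+x\subseteq V_{j+1}$ with $x\notin\cl(I)$. Then $I$ is closed in $E$, and $x$ is not central. Thus $|R(E)|=3$, so $R(E)$ meets $I$, and the pair $E\setminus I$ lies in a basis inside $V_{j+1}$.

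Root $G$ anywhere, and map the root block onto a pair in $V_0$. Whenever a block has been mapped onto $I$, map its children onto the pair $E\setminus I$ just found. Given two distinct blocks, the path between them passes through the parent of at least one of them. The colors of that block avoid the closure of the colors of its parent. So (L1) holds, a contradiction.

\medskip\noindent
\textbf{The case $(a,b)=(1,r-1)$.}
Now $\cH$ has a loose $t$-cut for $2\le t\le r-1$. By Lemma~\ref{noncentral}, in any template each neighbor $x$ of a basis $D$ is central or has $R(D+x)=D+x$. In both cases $x$ is closed in $D+x$.

If $D$ had $|U|$ neighbors, we could map $U$ injectively to them and every block of $W$ onto $D$, and (L2) would hold. Hence, by Lemma~\ref{reduction}(b),
\begin{equation}\label{heavy}
|\cD_{|U|}(\cF)|=O(|\partial_{r-2}\cF|).
\end{equation}
By~\eqref{count}, this settles the case $|U|\le|W|$.

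Let $|W|=k\ge2$ and $|U|=k+1$. Call an edge of $\cF$ \emph{light} if it contains no member of $\cD_{k+1}(\cF)$. Let $\cD$ be the family of $(r-1)$-sets of degree exactly $k$ that lie in at most one light edge.

\begin{claim}\label{light}
$|\cD|=O(|\partial_{r-2}\cF|)$.
\end{claim}

\begin{proof}
Otherwise Lemma~\ref{reduction}(b) and~\eqref{heavy} give a template with edges $D+x_1,\dots,D+x_k$, in which $\phi(D)\in\cD$ for all $\phi$ and $|\Phi|>kr|\cD_{k+1}(\cF)|$. There are at most $kr$ bases, and the image of any one of them determines $\phi$. So some $\phi$ maps no basis onto a member of $\cD_{k+1}(\cF)$. For this $\phi$, the edge $\phi(D+x_i)$ is light whenever $x_i$ is not central. Hence at most one $x_i$ is not central, and by Lemma~\ref{central} exactly one is, say $x_k$. Fix $y\in D$. By Lemma~\ref{edge}, both $y$ and $D-y$ are closed in $D+x_k$.

Suppose that two vertices $u,u'\in U$ are at distance at least four in $G$. Map both to $x_k$, the rest of $U$ bijectively onto $\{x_1,\dots,x_{k-1}\}$, and every block of $W$ onto $D$. Condition (L1) holds for the colors in $D$, since each $x_i$ is closed in $D+x_i$. The path from $u$ to $u'$ passes through a vertex of color $x_i$ with $i<k$, and $x_k\notin\cl(D-y)\supseteq\cl(x_i)$. So (L1) holds for the color $x_k$ too, a contradiction.

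Otherwise some $w_0\in W$ is adjacent to all of $U$, and the other vertices of $W$ are leaves. Map $U$ to $y$, the block of $w_0$ onto $D-y+x_1$, and the other blocks of $W$ onto $D-y+x_k$. Remove the nodes of these other blocks from the decomposition. The color $x_1$ is not repeated, $y$ is closed in $D+x_k$, and $y\notin\cl(D-y)=\cl(D-y+x_1)$. So (L2) holds, again a contradiction.
\end{proof}

We finish with a weighting, in the spirit of~\cite{FK}. Put $\cX=\cD\cup\cD_{k+1}(\cF)$. Each light edge gives weight $1/r$ to each of its $(r-1)$-subsets. Every other edge gives weight $1$ to one of its $(r-1)$-subsets outside $\cX$, if there is one. By~\eqref{inside}, \eqref{heavy} and Claim~\ref{light}, the total weight is at least $|\cF|-O(|\partial_{r-2}\cF|)$.

A member of $\cX$ receives at most $1/r$. A set of degree at most $k-1$ receives at most $k-1$. Every other set has degree $k$ and lies in at least two light edges, so it receives at most $k-2+2/r$. The total weight is therefore at most $(k-1)|\partial_{r-1}\cF|$, which proves~\eqref{strong}. \qed

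\section{Concluding remarks}

Flexibility characterizes $\sigma$-tightness for $r$-trees with $\sigma=1$. For larger $\sigma$ it is sufficient, but Theorems~\ref{linear} and~\ref{blowup} show that it is not necessary. We do not have a characterization of all $\sigma$-tight $r$-trees. The $(1,r-1)$-blowups with $|U|\ge|W|+2$ are a natural next case, since there the cross-cut construction can sometimes be combined with a design. We have also not determined which linear trees satisfy a stability theorem like Theorem~\ref{stability}.

\end{document}
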